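\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dis}{\mathrm{dist}}
\newcommand{\Ztil}{\widetilde{Z}^+_{\Lambda,\beta}}
\newcommand{\wt}{\widetilde{w}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Decay of Correlations for\\[2mm] Multidimensional Long-Range Ising Models}
\vskip.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
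Affonso, Bissacot, Maia, Rodrigues and Welsch proved that, for the Ising model with couplings $J_{xy}=J|x-y|^{-\alpha}$ and $\alpha>d\geq 2$, the truncated two-point function at low temperatures is at most a constant times $J_{xy}$. We give a short proof based on two replicas, ordinary Peierls contours and the first Griffiths inequality. It needs neither a cluster expansion nor multiscale contours. By a separate short argument, we also obtain a convergent cluster expansion with explicit activities for all $\alpha>d$.
\end{abstract}

\section{Introduction}

Contours are the standard route to the low-temperature phase of a lattice spin system. When the interaction has finite range, distant contours do not feel each other, and the cluster expansion \cite{FV,KP} delivers the free energy together with the decay of correlations. With couplings $J_{xy}=J|x-y|^{-\alpha}$, every contour interacts with every other one, and this program becomes much harder.

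Park \cite{Park} carried it out with connected contours for $\alpha>3d+1$. In dimension one, Fr\"ohlich and Spencer \cite{FS} introduced disconnected, multiscale contours, on which the expansions of \cite{Imbrie,CMPR,BC} are built. Multidimensional versions were constructed in \cite{ABEH,ABM}. Starting from the energy and entropy estimates of \cite{ABM}, Affonso, Bissacot, Maia, Rodrigues and Welsch \cite{ABMRW} obtained a convergent expansion for all $\alpha>d\geq2$. They then summed over trees of contours and trees of polymers to deduce that $\langle\sigma_x;\sigma_y\rangle^+_\beta\leq c_4J_{xy}$ for large $\beta$.

Our main purpose is to give a short proof of that bound. We obtain it in the following form (the model is defined in Section \ref{sec:model}).

\begin{theorem*}
Let $\alpha>d\geq 2$ and $J>0$. There are constants $\tau_0$ and $C$, depending only on $d$ and $\alpha$, such that for $\beta J\geq\tau_0$ and all distinct $x,y\in\Z^d$,
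\[
|\langle\sigma_x;\sigma_y\rangle^+_\beta|\leq Ce^{-4d\beta J}\,|x-y|^{-\alpha}.
\]
The same bound holds in every finite volume with $+$ boundary condition.
\end{theorem*}

This is the theorem of \cite{ABMRW}, with $c_4=Ce^{-4d\beta J}/J$. Its corollary for local functions comes out of the same proof.

\begin{corollary}\label{cor:local}
Under the same hypotheses, local functions $f,g$ with disjoint supports satisfy
\[
|\langle f;g\rangle^+_\beta|\leq Ce^{-4d\beta J}\,\frac{\|f\|_\infty\|g\|_\infty\,|\supp(f)|\,|\supp(g)|}{\dis(\supp(f),\supp(g))^\alpha}.
\]
\end{corollary}

The exponent is optimal by the lower bound of Iagolnitzer and Souillard \cite{IS}. For $\beta<\beta_c$, the corresponding decay is due to Newman and Spohn; see Aoun \cite{Aoun} for sharp asymptotics.

The idea is as follows. Take two independent copies of the system, and remove the infinite component of sites at which both are $+$. We call the remaining components \emph{holes}. A correlation between $x$ and $y$ must be carried by a chain of distinct holes, and a jump from a site $u$ of one hole to a site $v$ of the next costs $4\beta J_{uv}$. By the Griffiths inequality, any prescribed family of holes has a probability exponentially small in its total nearest-neighbor perimeter. In this step the long-range couplings need not be estimated at all, since only their sign matters. This is why connected contours suffice. The sum over chains is then a geometric series.

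The closest earlier argument is that of Aoun and Khettabi \cite{AK}, whose theorem concerns exponentially decaying couplings. Working with random currents, they extract Peierls costs from the pieces of a cluster and compare the result with a killed random walk. Our sum over chains follows that scheme, with holes in place of currents. The two-replica representation in Lemma \ref{lem:swap} is known. It goes back to Chayes, Machta and Redner \cite{CMR} and to the cluster swapping of van den Berg \cite{vdB} and Sheffield \cite{Sheffield}; see also \cite[Proposition 3.1]{AHP} and \cite{Gandolfi,EHL}. Deriving a Peierls bound by deleting ferromagnetic couplings is also an old device.

The convergence of a cluster expansion is the other main result of \cite{ABMRW}. Although we do not need it for the theorem, we give a short construction of such an expansion as well (Theorem \ref{thm:cluster}). There we do use disconnected contours, with a separation rule adapted from \cite{FS,ABEH,ABM}. Our polymers differ from those of \cite{ABMRW}. Their activities are explicit products, so there is no recursion over interiors, and analyticity of the free energy in $\beta$ follows at once.

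Section \ref{sec:decay} contains the complete proofs of the theorem and of Corollary \ref{cor:local}. Section \ref{sec:cluster} treats the cluster expansion, and its only outside input is the Koteck\'y--Preiss criterion. No result of \cite{ABEH,ABM,ABMRW} is used in either section.

\section{Decay of Correlations}\label{sec:decay}

\subsection{The Model and Contours}\label{sec:model}

Throughout, $\alpha>d\geq2$ and $|\cdot|$ is the $\ell_1$-norm. The constants $C,c,c_0,c_1,\dots$ depend only on $d$ and $\alpha$, and $C$ may change from line to line. Set $J_{uv}\coloneqq J|u-v|^{-\alpha}$ for $u\neq v$, and $J_{uu}\coloneqq0$. For a finite set $\Lambda\Subset\Z^d$, let $\langle\cdot\rangle^+_{\Lambda,\beta}$ be the average over configurations $\sigma\in\{-1,+1\}^{\Z^d}$ equal to $+1$ outside $\Lambda$, with weight $e^{-\beta H^+_\Lambda(\sigma)}$, where
\[
H^+_\Lambda(\sigma)\coloneqq-\sum_{\{u,v\}\cap\Lambda\neq\emptyset}J_{uv}\sigma_u\sigma_v .
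\]
The plus state $\langle\cdot\rangle^+_\beta$ is the weak limit as $\Lambda\uparrow\Z^d$, and $\langle f;g\rangle\coloneqq\langle fg\rangle-\langle f\rangle\langle g\rangle$. The \emph{first Griffiths inequality} states that, for arbitrary nonnegative couplings and $+$ boundary condition, every product of spins has nonnegative expectation \cite[Chapter 3]{FV}.

A \emph{pair} is a set of two distinct sites, and an \emph{edge} is a pair of nearest neighbors. Connectedness of sets of sites always refers to edges. A pair \emph{crosses} $A\subset\Z^d$ if exactly one of its sites lies in $A$, and $\partial A$ is the set of edges crossing $A$. Let $\mathcal S$ be the family of finite, nonempty, connected sets with connected complement. Their boundaries are the usual Peierls contours. The following facts are classical.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[(a)] A finite set $\gamma$ of edges equals $\partial A$ for some finite $A$ if and only if it contains an even number of sides of every unit square. The set $A$ is then unique.
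\item[(b)] If $A$ is finite, $u\in A$ and $|\partial A|=n$, then $\partial A$ contains one of the first $n$ edges of the ray from $u$ in direction $\mathbf e_1$. In particular, $|A|\leq n^2$.
\item[(c)] If $u,v\in S\in\mathcal S$, then $|\partial S|\geq 2d+2|u-v|$. At most $c_0^n$ sets $S\in\mathcal S$ with $|\partial S|=n$ contain a given site.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition is clearly necessary. Conversely, every closed lattice path is a sum of unit squares modulo $2$, so it uses an even number of edges of $\gamma$. Hence there is a two-coloring of $\Z^d$, unique up to exchanging the colors, which changes exactly across $\gamma$. It is constant outside a large box, so exactly one color class is finite.

(b) Otherwise $A$ contains $n+1$ sites of the ray, and the line through each of them in direction $\mathbf e_2$ contains an edge of $\partial A$, which is impossible. Each edge is among the first $n$ edges of at most $n$ rays, so $|A|\leq n^2$.

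(c) For each $i$, the set $S$ meets at least $|u_i-v_i|+1$ hyperplanes orthogonal to $\mathbf e_i$. Each of them contains two edges of $\partial S$ parallel to $\mathbf e_{i+1}$ (indices modulo $d$). Summing over $i$ gives the first claim. Next, call two edges adjacent if they lie in a common unit square. By (a), a component of $\partial S$ is the boundary of a finite nonempty set $A$. The indicator of $A$ is constant on $S$ and on $S^c$, so $A=S$. Thus $\partial S$ is connected in a graph of degree less than $6d$, and it is the range of a walk of $2n-2$ steps in that graph. By (b), the walk can start at one of $n$ given edges. This leaves at most $n(6d)^{2n}$ possibilities.
\end{proof}

\subsection{Correlations via Replicas}

Fix $\Lambda\Subset\Z^d$. Let $\sigma,\sigma'$ be independent samples of $\langle\cdot\rangle^+_{\Lambda,\beta}$, and put
\[
t\coloneqq\frac{\sigma+\sigma'}{2},\qquad q\coloneqq\frac{\sigma-\sigma'}{2}.
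\]
Given $(\sigma,\sigma')$, declare each pair $\{u,v\}$ with $q_uq_v=1$ \emph{open}, independently, with probability $1-e^{-4\beta J_{uv}}$. No other pair is open. Let $\omega$ be the set of open pairs and $\PP$ the law of $(\sigma,\sigma',\omega)$. We write $x\leftrightarrow y$ if a path of open pairs joins $x$ to $y$.

\begin{lemma}\label{lem:swap}
For local functions $f,g$ with disjoint supports,
\[
|\langle f;g\rangle^+_{\Lambda,\beta}|\leq2\|f\|_\infty\|g\|_\infty\sum_{x\in\supp(f)}\ \sum_{y\in\supp(g)}\PP(x\leftrightarrow y).
\]
\end{lemma}

\begin{proof}
Since $\sigma_u\sigma_v+\sigma'_u\sigma'_v=2t_ut_v+2q_uq_v$, the probability of $(\sigma,\sigma',\omega)$ is proportional to
\[
\prod_{\{u,v\}\cap\Lambda\neq\emptyset}e^{2\beta J_{uv}(t_ut_v-|q_uq_v|)}\prod_{\{u,v\}\in\omega}\big(e^{4\beta J_{uv}}-1\big)\mathbf 1_{\{q_uq_v=1\}} .
\]
Let $U$ consist of $\supp(f)$ and all sites joined to it by open paths. Exchange $\sigma$ and $\sigma'$ on $U$, keeping $\omega$ fixed. This involution preserves $t$, $|q|$, and $q_uq_v$ for every open pair, so it preserves $\PP$. On the event $U\cap\supp(g)=\emptyset$, it reverses the sign of $(f(\sigma)-f(\sigma'))(g(\sigma)-g(\sigma'))$. This product has expectation $2\langle f;g\rangle^+_{\Lambda,\beta}$, so
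\[
2\langle f;g\rangle^+_{\Lambda,\beta}=\mathbb E\Big[(f(\sigma)-f(\sigma'))(g(\sigma)-g(\sigma'))\,\mathbf 1_{\{U\cap\supp(g)\neq\emptyset\}}\Big].
\]
A union bound finishes the proof.
\end{proof}

The set $\{u:\sigma_u=\sigma'_u=+1\}$ contains $\Lambda^c$, so it has a unique infinite component $\mathcal C$. The \emph{holes} are the components of $\Z^d\setminus\mathcal C$. Every hole is finite and adjacent to $\mathcal C$, so every hole belongs to $\mathcal S$. Every site with $q_u\neq0$ lies in a hole.

\begin{lemma}\label{lem:peierls}
Let $\varepsilon\coloneqq(\cosh\beta J)^{-2}$. For distinct $S_0,\dots,S_n\in\mathcal S$,
\[
\PP(S_0,\dots,S_n\text{ are holes})\leq\prod_{i=0}^n\varepsilon^{|\partial S_i|}.
\]
\end{lemma}

\begin{proof}
We may assume that the event is nonempty. When it occurs, an edge $\{u,v\}\in\partial S_i$ with $u\in S_i$ has $v\in\mathcal C$. Thus the sets $\partial S_i$ are disjoint; let $B$ be their union. Moreover $\sigma_u$ and $\sigma'_u$ are not both $+1$, as otherwise $u\in\mathcal C$. Hence $u\in\Lambda$ and $\sigma_u\sigma_v+\sigma'_u\sigma'_v\leq0$. Setting
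\[
G(\sigma)\coloneqq\prod_{\{u,v\}\in B}e^{\beta J\sigma_u\sigma_v}=\prod_{\{u,v\}\in B}\big(\cosh\beta J+\sigma_u\sigma_v\sinh\beta J\big),
\]
we have $G(\sigma)G(\sigma')\leq1$ on the event. Its probability is therefore at most
\[
\big(\langle 1/G\rangle^+_{\Lambda,\beta}\big)^2=\big(\langle G\rangle_B\big)^{-2},
\]
where $\langle\cdot\rangle_B$ is the model in $\Lambda$ with the couplings on $B$ set to zero. Expanding the product that defines $G$, the Griffiths inequality gives $\langle G\rangle_B\geq(\cosh\beta J)^{|B|}$.
\end{proof}

\subsection{The two-point function}

\begin{proposition}\label{prop:connect}
For $\beta J$ larger than a constant depending only on $d$ and $\alpha$, every $\Lambda\Subset\Z^d$ and all $x\neq y$,
\[
\PP(x\leftrightarrow y)\leq Ce^{-4d\beta J}|x-y|^{-\alpha}.
\]
\end{proposition}

\begin{proof}
Say that two holes are \emph{linked} if an open pair joins them. All sites of an open path lie in holes. So if $x\leftrightarrow y$, there are $n\geq0$ and holes $S_0\ni x,\,S_1,\dots,\,S_n\ni y$, each linked to the next. Taking $n$ minimal makes them distinct. Given the spins, these $n$ links depend on disjoint sets of pairs and are therefore independent. The $i$-th has probability at most $4\beta\sum_{u\in S_{i-1},v\in S_i}J_{uv}$. We apply Lemma \ref{lem:peierls} and then drop the requirement that the sets be distinct:
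\begin{equation}\label{eq:chain}
\begin{split}
\PP(x\leftrightarrow y)&\leq\sum_{n\geq0}\ \sum_{\substack{S_0,\dots,S_n\in\mathcal S\\ x\in S_0,\ y\in S_n}}\ \prod_{i=0}^n\varepsilon^{|\partial S_i|}\prod_{i=1}^n\Big(4\beta\sum_{u\in S_{i-1},\,v\in S_i}J_{uv}\Big)\\
&=\sum_{n\geq0}\big[K(4\beta\mathsf JK)^n\big]_{xy}.
\end{split}
\end{equation}
Here $\mathsf J$ and $K$ are the matrices with entries $J_{uv}$ and $K_{uv}\coloneqq\sum_{S\in\mathcal S:\,u,v\in S}\varepsilon^{|\partial S|}$.

We compare both with $R_{uv}\coloneqq(1+|u-v|)^{-\alpha}$. Clearly $J_{uv}\leq2^\alpha JR_{uv}$. If $c_0\varepsilon\leq1/2$, Lemma \ref{lem:geometry}(c) gives
\[
K_{uv}\leq2(c_0\varepsilon)^{2d+2|u-v|}\leq c_1\varepsilon^{2d}R_{uv}.
\]
For every site $w$, one of $|u-w|$ and $|w-v|$ is at least $|u-v|/2$. Since $\alpha>d$, it follows that
\[
\sum_wR_{uw}R_{wv}\leq2^\alpha R_{uv}\sum_w(R_{uw}+R_{wv})= c_2R_{uv}
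\]
with $c_2<\infty$. The $n$-th term of \eqref{eq:chain} is thus at most
\[
c_1\varepsilon^{2d}\big(2^{\alpha+2}c_1c_2^2\,\beta J\varepsilon^{2d}\big)^nR_{xy}.
\]
As $\varepsilon\leq4e^{-2\beta J}$, the ratio of this geometric series is at most $1/2$ for large $\beta J$, and the claim follows.
\end{proof}

\begin{proof}[Proof of the Theorem and of Corollary \ref{cor:local}]
Insert Proposition \ref{prop:connect} into Lemma \ref{lem:swap}. This gives the bound of the corollary in every finite volume, with a constant independent of $\Lambda$, and we let $\Lambda\uparrow\Z^d$. The theorem is the case $f=\sigma_x$, $g=\sigma_y$.
\end{proof}

\section{Cluster Expansion}\label{sec:cluster}

For a pair $p=\{u,v\}$, write $J_p\coloneqq J_{uv}$ and $|p|\coloneqq|u-v|$. For finite $A$, let $F_A$ be the sum of $J_p$ over the pairs crossing $A$, so that $F_A\geq J|\partial A|$. Identifying a configuration with its set of minus spins, the partition function normalized by the weight of the ground state is
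\[
\Ztil\coloneqq\sum_{A\subset\Lambda}e^{-2\beta F_A}.
\]
In this section we assume, as usual for contour representations, that $\Lambda^c$ is connected. We allow complex $\beta$ with $|\beta|\leq2\operatorname{Re}\beta$, and we put $\tau\coloneqq J\operatorname{Re}\beta$.

\subsection{Multiscale Contours}

Let $a\coloneqq2/(\alpha-d)$. Since $\sum_{|z|>r}|z|^{-\alpha}\leq Cr^{d-\alpha}$ for $r\geq1$, we can fix $M=M(d,\alpha)\geq1$ such that
\begin{equation}\label{eq:M}
n^2\sum_{|z|>Mn^a}|z|^{-\alpha}\leq\frac1{128}\qquad\text{for all }n\geq1.
\end{equation}
Distances between edges are measured between their midpoints. Two sides of a unit square are at distance $1$.

\begin{definition}
Two finite nonempty sets of edges $\gamma,\gamma'$ are \emph{separated} if
\[
\dis(\gamma,\gamma')>M\min\{|\gamma|,|\gamma'|\}^a .
\]
\emph{Irreducible} sets are defined recursively: a single edge is irreducible, and so is the union of two disjoint irreducible sets that are not separated. A \emph{contour} is an irreducible set of the form $\gamma=\partial A_\gamma$ with $A_\gamma$ finite. A pair \emph{crosses} $\gamma$ if it crosses $A_\gamma$, and $F_\gamma\coloneqq F_{A_\gamma}$.
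\end{definition}

\begin{lemma}\label{lem:bijection}
Taking the symmetric difference of the sets $A_\gamma$, $\gamma\in\Gamma$, is a bijection from the families $\Gamma$ of pairwise separated contours with all $A_\gamma\subset\Lambda$ onto the subsets $A$ of $\Lambda$.
\end{lemma}

\begin{proof}
A finite set of edges can be partitioned into pairwise separated irreducible blocks: start from single edges, and merge two non-separated blocks as long as possible. Nonempty subsets of separated sets are separated. By induction, each irreducible subset therefore lies in a single block, so the partition is unique.

No unit square has sides in two blocks of $\partial A$, so these blocks are contours by Lemma \ref{lem:geometry}(a). Conversely, the symmetric difference of the $A_\gamma$ has boundary $\bigcup_{\gamma\in\Gamma}\gamma$. Finally, since $\Lambda^c$ is connected and infinite, a finite set lies in $\Lambda$ exactly when all its boundary edges meet $\Lambda$. Hence $A\subset\Lambda$ if and only if all $A_\gamma\subset\Lambda$.
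\end{proof}

\begin{lemma}\label{lem:entropy}
At most $c_3^n$ irreducible sets of size $n$ contain a given edge.
\end{lemma}

\begin{proof}
Choose $c$ with $Mk^a\leq e^{c\sqrt k/2}$ for all $k\geq1$. We claim that the elements of an irreducible set of size $n$ are the vertices of a tree in which the product of the lengths of the links is at most $e^{c(n-\sqrt n)}$. This is trivial for $n=1$. When sets of sizes $k\leq l$ are merged, their trees can be joined by a link of length at most $Mk^a$. The claim follows by induction, because $\sqrt k+\sqrt l-\sqrt{k+l}\geq\sqrt k/2$.

There are at most $4^n$ shapes of rooted trees with $n$ vertices. Fix one, place its root at the given edge $b$, and give each injective placement of the other vertices the weight $\prod(\text{length})^{-d-1}$. The total weight is at most $Q^{n-1}$, where $Q\coloneqq\sum_{b'\neq b}\dis(b,b')^{-d-1}<\infty$. Each set to be counted is the image of a placement of weight at least $e^{-(d+1)cn}$. So there are at most $4^ne^{(d+1)cn}Q^{n-1}$ of them.
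\end{proof}

\subsection{Hamiltonian via Contours}

Order contours by size, breaking ties by the lexicographically first midpoint. This order is translation invariant, and it is total on any family of disjoint contours. For $\Gamma$ as in Lemma \ref{lem:bijection} and $\gamma\in\Gamma$, let $D_\Gamma(\gamma)$ be the set of pairs that cross $\gamma$ and an odd number of larger contours of $\Gamma$. Let $\mathcal L(\gamma)$ be the set of pairs $p$ crossing $\gamma$ with $|p|>M|\gamma|^a$.

\begin{proposition}\label{prop:energy}
If $A$ corresponds to $\Gamma$, then
\[
F_A=\sum_{\gamma\in\Gamma}\Big(F_\gamma-2\sum_{p\in D_\Gamma(\gamma)}J_p\Big).
\]
Moreover, $D_\Gamma(\gamma)\subset\mathcal L(\gamma)$, and $\sum_{p\in\mathcal L(\gamma)}J_p\leq J/128$ for every contour $\gamma$.
\end{proposition}

\begin{proof}
A pair crossing exactly $N$ contours of $\Gamma$ belongs to $\lfloor N/2\rfloor$ of the sets $D_\Gamma(\gamma)$. It is thus counted $N-2\lfloor N/2\rfloor$ times on the right, and it crosses $A$ exactly when $N$ is odd. This proves the identity. If $p$ crosses $\gamma$ and a larger $\gamma'\in\Gamma$, a shortest lattice path between its sites contains an edge of each. Hence $|p|\geq\dis(\gamma,\gamma')>M|\gamma|^a$. The last bound follows from \eqref{eq:M} and $|A_\gamma|\leq|\gamma|^2$.
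\end{proof}

\subsection{Partition Function of a Polymer Gas}

A \emph{marked contour} $\xi=(\gamma,L)$ is a contour together with a finite set $L\subset\mathcal L(\gamma)$ of \emph{marks}. Its weight is
\[
w(\xi)\coloneqq e^{-2\beta F_\gamma}\prod_{p\in L}\big(e^{4\beta J_p}-1\big).
\]
Two marked contours \emph{touch} if their contours are not separated, or if a mark of one crosses the contour of the other. In particular, each touches itself. A finite set of marked contours is \emph{admissible} if its contours are pairwise separated and each element $(\gamma,L)$ satisfies $L\subset D_\Gamma(\gamma)$, where $\Gamma$ is the family of these contours.

\begin{definition}
A \emph{polymer} $X$ is a nonempty admissible set that is connected for the touching relation. Its \emph{activity} is $z(X)\coloneqq\prod_{\xi\in X}w(\xi)$, and $V(X)$ is the union of the sets $A_\gamma$ over its contours. Two polymers are \emph{incompatible}, written $X\not\sim X'$, if an element of one touches an element of the other. We denote by $\mathcal P_\Lambda$ the set of polymers with $V(X)\subset\Lambda$.
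\end{definition}

\begin{proposition}\label{prop:gas}
$\Ztil$ is the sum of $\prod_iz(X_i)$ over all finite, possibly empty, sets $\{X_i\}\subset\mathcal P_\Lambda$ of pairwise compatible polymers.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:bijection} and Proposition \ref{prop:energy},
\[
\Ztil=\sum_\Gamma\prod_{\gamma\in\Gamma}\Big[e^{-2\beta F_\gamma}\prod_{p\in D_\Gamma(\gamma)}\big(1+(e^{4\beta J_p}-1)\big)\Big].
\]
Expanding the absolutely convergent inner products gives the sum of $\prod_\xi w(\xi)$ over admissible sets with all $A_\gamma\subset\Lambda$. Now split any finite set of marked contours into its components for touching. Contours in different components are separated, and no mark crosses a contour of another component. So the set is admissible if and only if each component is.
\end{proof}

\subsection{Activity Bounds}

For $\xi=(\gamma,L)$ and a polymer $X$, put
\[
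\|\xi\|\coloneqq F_\gamma/J+|L|,\qquad\|X\|\coloneqq\sum_{\xi\in X}\|\xi\|,\qquad\wt(\xi)\coloneqq|w(\xi)|\,e^{\tau/2+2\|\xi\|}.
\]

\begin{lemma}\label{lem:touch}
For $\tau$ large enough, every site $x$ and every marked contour $\xi$,
\[
\sum_{(\gamma',L'):\,x\in A_{\gamma'}}\wt(\gamma',L')\leq1\qquad\text{and}\qquad\sum_{\xi'\text{ touching }\xi}\wt(\xi')\leq\|\xi\|.
\]
\end{lemma}

\begin{proof}
Let $s_p\coloneqq64\tau J_p/J$. A mark $p$ contributes to $\wt$ the factor
\[
e^2|e^{4\beta J_p}-1|\leq8(e^{s_p/8}-1)\leq e^{s_p}-1,
\]
and $\sum_{p\in\mathcal L(\gamma')}s_p\leq\tau/2$ by Proposition \ref{prop:energy}. Summing over the marks and using $F_{\gamma'}\geq J|\gamma'|$, we get, for $\tau\geq1$,
\begin{equation}\label{eq:marks}
\sum_{L'}\wt(\gamma',L')\leq e^{\tau-(2\tau-2)|\gamma'|}\leq e^{-(\tau-2)|\gamma'|},\qquad\sum_{L'\ni p}\wt(\gamma',L')\leq s_p\,e^{-(\tau-2)|\gamma'|}.
\end{equation}
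By Lemmas \ref{lem:geometry}(b) and \ref{lem:entropy}, at most $nc_3^n$ contours of size $n$ have $x\in A_{\gamma'}$, and at most $C(Mn^a)^dc_3^n$ come within distance $Mn^a$ of a given edge $b$. For large $\tau$, therefore,
\begin{equation}\label{eq:eta}
\sum_{\gamma':\,x\in A_{\gamma'}}e^{-(\tau-2)|\gamma'|}+\sum_{\gamma':\,\dis(b,\gamma')\leq M|\gamma'|^a}e^{-(\tau-2)|\gamma'|}\leq\eta\coloneqq Ce^{-\tau}.
\end{equation}
This gives the first claim. For the second, let $\xi=(\gamma,L)$, and apply \eqref{eq:marks} and \eqref{eq:eta} to the three ways in which $(\gamma',L')$ can touch $\xi$. A pair crossing $\gamma'$ has one of its two sites in $A_{\gamma'}$, so:
\begin{itemize}
\item the terms with $\gamma'$ not separated from $\gamma$ contribute at most $\eta|\gamma|$;
\item those with $\gamma'$ crossed by a mark in $L$ contribute at most $2\eta|L|$;
\item those with a mark $p\in L'$ crossing $\gamma$ contribute at most $\sum_{p\text{ crossing }\gamma}2\eta s_p=128\tau\eta F_\gamma/J$.
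\end{itemize}
The total is at most $(2+128\tau)\eta\|\xi\|$, which is at most $\|\xi\|$ for large $\tau$.
\end{proof}

\begin{proposition}\label{prop:KP}
For $\tau$ large enough, every site $x$ and every polymer $X$,
\[
\sum_{X':\,x\in V(X')}e^{\tau/2}|z(X')|e^{\|X'\|}\leq1\qquad\text{and}\qquad\sum_{X'\not\sim X}e^{\tau/2}|z(X')|e^{\|X'\|}\leq\|X\|.
\]
\end{proposition}

\begin{proof}
For a finite connected set $Y$ of marked contours, let $\hat z(Y)\coloneqq\prod_{\xi\in Y}\wt(\xi)e^{-\|\xi\|}$. The summands in the statement are at most $\hat z(X')$. By Lemma \ref{lem:touch}, it is enough to show that
\[
\sum_{Y\ni\xi}\hat z(Y)\leq\wt(\xi)\qquad\text{for every }\xi.
\]
We prove this for the sum restricted to $|Y|\leq k$, by induction on $k$. The case $k=1$ is clear. If $|Y|\leq k+1$, the components of $Y\setminus\{\xi\}$ are distinct connected sets of size at most $k$, each containing an element that touches $\xi$. With $Y'$ running over all such sets, the sum is at most
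\[
\wt(\xi)e^{-\|\xi\|}\prod_{Y'}\big(1+\hat z(Y')\big)\leq\wt(\xi)\exp\Big(-\|\xi\|+\sum_{\xi'\text{ touching }\xi}\wt(\xi')\Big)\leq\wt(\xi).\qedhere
\]
\end{proof}

\subsection{Convergence of the Cluster Expansion}

Recall that the Ursell function $\phi^T(X_1,\dots,X_n)$ is the sum, over the connected graphs on $\{1,\dots,n\}$, of the product of $-\mathbf 1_{X_i\not\sim X_j}$ over their links $\{i,j\}$. We use the Koteck\'y--Preiss criterion \cite{KP} in the form of \cite[Theorem 1]{Ueltschi}. Suppose that complex activities $\zeta$ on a countable set of polymers satisfy
\[
\sum_X|\zeta(X)|e^{\|X\|}<\infty\qquad\text{and}\qquad\sum_{X'\not\sim X}|\zeta(X')|e^{\|X'\|}\leq\|X\|\quad\text{for all }X.
\]
Then the partition function of the gas is the exponential of the absolutely convergent series $\sum_{n\geq1}\frac1{n!}\sum_{X_1,\dots,X_n}\phi^T(X_1,\dots,X_n)\prod_i\zeta(X_i)$, and for each $X_1$,
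\begin{equation}\label{eq:pinned}
\sum_{n\geq1}\frac1{(n-1)!}\sum_{X_2,\dots,X_n}|\phi^T(X_1,\dots,X_n)|\prod_{i=2}^n|\zeta(X_i)|\leq e^{\|X_1\|}.
\end{equation}
For $\mathbf X=(X_1,\dots,X_n)$, write $\psi(\mathbf X)\coloneqq\phi^T(\mathbf X)\prod_iz(X_i)$ and $V(\mathbf X)\coloneqq\bigcup_iV(X_i)$.

\begin{theorem}\label{thm:cluster}
There is $\tau_1=\tau_1(d,\alpha)$ such that, for $\tau>\tau_1$ and every $\Lambda\Subset\Z^d$ with connected complement,
\[
\Ztil=\exp\Big(\sum_{n\geq1}\frac1{n!}\sum_{\mathbf X\in\mathcal P_\Lambda^n}\psi(\mathbf X)\Big).
\]
The series converges absolutely, and for every $x\in\Z^d$ and $n\geq1$,
\begin{equation}\label{eq:order}
\frac1{n!}\sum_{\mathbf X\in\mathcal P_{\Z^d}^n:\ x\in V(\mathbf X)}|\psi(\mathbf X)|\leq e^{-\tau n/2}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:KP}, the criterion applies on $\mathcal P_\Lambda$ both to $\zeta=z$ and to $\zeta=e^{\tau/2}|z|$. The first choice, with Proposition \ref{prop:gas}, gives the expansion. In \eqref{eq:order}, symmetry lets us assume $x\in V(X_1)$ at the cost of a factor $n$. By \eqref{eq:pinned} for the second choice, the terms with $\mathbf X\in\mathcal P_\Lambda^n$ then contribute at most
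\[
e^{-\tau n/2}\sum_{X_1:\,x\in V(X_1)}e^{\tau/2}|z(X_1)|e^{\|X_1\|}\leq e^{-\tau n/2}.
\]
Now let $\Lambda\uparrow\Z^d$.
\end{proof}

\begin{corollary}
Let $\Lambda_N\coloneqq\{-N,\dots,N\}^d$. In the region $J\operatorname{Re}\beta>\tau_1$, $|\beta|<2\operatorname{Re}\beta$, with the logarithm given by Theorem \ref{thm:cluster},
\[
\lim_{N\to\infty}\frac{\log\widetilde Z^+_{\Lambda_N,\beta}}{|\Lambda_N|}=\sum_{n\geq1}\frac1{n!}\sum_{\mathbf X\in\mathcal P_{\Z^d}^n:\ 0\in V(\mathbf X)}\frac{\psi(\mathbf X)}{|V(\mathbf X)|},
\]
and this function is analytic in $\beta$.
\end{corollary}

\begin{proof}
Share each $\psi(\mathbf X)$ equally among the sites of $V(\mathbf X)$ and use translation invariance. For fixed $N$, this gives the series on the right with each term multiplied by the proportion of $x\in\Lambda_N$ such that $x+V(\mathbf X)\subset\Lambda_N$. That proportion tends to $1$, and \eqref{eq:order} justifies dominated convergence. The terms are entire in $\beta$, and the partial sums are uniformly bounded in the region by \eqref{eq:order}. Vitali's theorem gives analyticity.
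\end{proof}

\section{Concluding Remarks}

The proof in Section \ref{sec:decay} uses little about the couplings. It applies to any family with $0\leq J_{uv}\leq J'|u-v|^{-\alpha}$ and $J_{uv}\geq J$ on edges, translation invariant or not, with constants that also depend on $J'/J$. One only has to lower the couplings on $B$ by $J$ in Lemma \ref{lem:peierls}. Arbitrary fields $h_u\geq0$ may also be added, with the same constants, because their contribution to the two-replica weight depends on $t$ alone and the Griffiths inequality remains valid. On the other hand, both of our arguments draw their small parameter from the nearest-neighbor perimeter. They say nothing about dimension one, for which we refer to \cite{BC,Imbrie}, or about temperatures close to the critical one.

\end{document}
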